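\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\metric}[2]{\langle #1, #2\rangle}
\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sequences of harmonic maps by quaternionic division]{Sequences of harmonic maps in the 3-sphere\\ by quaternionic division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dioos, Van der Veken and Vrancken showed that a non-conformal harmonic map from a surface into the 3-sphere has two transforms, which are again non-conformal and harmonic and which invert each other. We write each transform as a quotient of quaternions and obtain the whole theorem by differentiating this quotient once. The proof uses no moving frame and needs no assumption on the rank of the map. We also continue the transforms across the zeros of the Hopf differential, and recover the associated sequences of $H$-surfaces and of almost complex surfaces in~$\nks$.
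\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a Riemann surface with local complex coordinate $z=x+iy$, and put $\partial=\partial/\partial z$. A smooth map $f\colon S\to S^3$ is harmonic when $f_{xx}+f_{yy}=-(|f_x|^2+|f_y|^2)f$. Its Hopf differential $Q=\metric{\partial f}{\partial f}\,dz^2$ is then holomorphic, and we call $f$ non-conformal when $Q$ has no zeros. Dioos, Van der Veken and Vrancken~\cite{dvv} attached two maps $f^+$ and $f^-$ to such an $f$. Their main theorem \cite[Theorems~3.2 and~3.5]{dvv} says that $f^+$ and $f^-$ are harmonic with the same Hopf differential as $f$, and that $(f^+)^-=(f^-)^+=f$. Hence $f$ belongs to a sequence $\{f^p\mid p\in\Z\}$ of non-conformal harmonic maps. The purpose of this note is to give a short and elementary proof of that theorem.

The transforms are a non-conformal version of Lawson's polar surface~\cite{lawson}, modelled on constructions for minimal surfaces in odd-dimensional spheres~\cite{bv,av}. They are studied further in~\cite{dv}, and a Euclidean counterpart is treated in~\cite{ds}. The proof in~\cite{dvv} obtains harmonicity from the structure equations of a moving frame and their compatibility conditions. To invert the transforms, it shows that the frame of $f^\pm$ exists on a dense set, expands that frame in the frame of $f$, and multiplies out the result.

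Our starting point is that, for $\e=\pm1$ and a coordinate in which $Q=-dz^2$,
\[
   f^\e=f_y\,(f_x+2\e f)^{-1}f
\]
in the algebra of quaternions. Substituting this relation into the harmonic map equation gives one first order identity, equation~\eqref{eq:key} below, from which all three assertions can be read off.

Two earlier ideas lie behind the argument. The first is the description of a conformal map $F$ into the quaternions by an equation $F_y=LF_x$ with $L^2=-1$, due to Burstall, Ferus, Leschke, Pedit and Pinkall~\cite{bflpp}; here $F=e^{2\e x}f$ and $L=f^\e f^{-1}$. The second is Uhlenbeck's operation of adding a uniton~\cite{uhlenbeck}. The transforms turn out to be instances of it, and our formulas~\eqref{eq:new} are the quaternionic form of hers (Remark~\ref{rem:uniton}). We have not found this identification in the literature. No result of either theory, and no lemma of~\cite{dvv}, is used in the proof.

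Section~\ref{sec:harmmaps} fixes notation and contains one algebraic lemma. The theorem is proved in Section~\ref{sec:transforms}, including at the points where $f$ or $f^\pm$ fails to be an immersion. The other two sections are supplements on which that proof does not depend. In Section~\ref{sec:sequences} we allow $Q$ to have zeros, and in Section~\ref{sec:acsurfaces} we pass to $H$-surfaces and to almost complex surfaces in the nearly K\"ahler~$\nks$.

\section{Harmonic maps to $S^3$}
\label{sec:harmmaps}

We regard $S^3$ as the group of unit quaternions and $\R^3$ as the space $\im\HH$ of imaginary quaternions. For $a,b\in\im\HH$ we have $ab=-\metric{a}{b}+a\times b$. Thus orthogonal imaginary quaternions anticommute, and a unit imaginary quaternion has square $-1$. The complex unit $i$ commutes with $\HH$, a bar denotes conjugation with respect to $i$, and $\metric{\,}{\,}$ is extended complex bilinearly.

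For a smooth map $f\colon S\to S^3$ define $\im\HH$-valued functions $\alpha$ and $\beta$ by $f_x=f\alpha$ and $f_y=f\beta$. The equality $f_{xy}=f_{yx}$ reads
\begin{equation}
\label{eq:mc}
   \alpha_y-\beta_x=2\,\alpha\times\beta .
\end{equation}
Since $f_{xx}+f_{yy}=f(\alpha_x+\beta_y-|\alpha|^2-|\beta|^2)$, the map $f$ is harmonic if and only if
\begin{equation}
\label{eq:harm}
   \alpha_x+\beta_y=0 .
\end{equation}

Following~\cite{dvv}, we call $z$ \emph{adapted} to $f$ if $\metric{\partial f}{\partial f}=-1$, that is, if
\begin{equation}
\label{eq:adapted}
   \metric{\alpha}{\beta}=0,\qquad |\beta|^2=|\alpha|^2+4 .
\end{equation}
If $f$ is harmonic, then $\db\metric{\partial f}{\partial f}=2\metric{\db\partial f}{\partial f}=0$. So if $f$ is also non-conformal, adapted coordinates exist around every point: they are the local primitives of $\sqrt{-Q}$. The two conditions~\eqref{eq:adapted} can be merged into one.

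\begin{lemma}
\label{lem:quotient}
Let $\alpha,\beta\in\im\HH$ and $\e=\pm1$, and define $u\in\HH$ by $\beta=u(\alpha+2\e)$. Then \eqref{eq:adapted} holds if and only if $u$ is a unit imaginary quaternion. In that case
\begin{equation}
\label{eq:u}
   u=\frac{2\e\beta+\alpha\times\beta}{|\beta|^2},
\end{equation}
and $u$ anticommutes with $\alpha$.
\end{lemma}

\begin{proof}
We have $|\alpha+2\e|^2=|\alpha|^2+4>0$, so
\[
   u=\frac{\beta(2\e-\alpha)}{|\alpha|^2+4}
    =\frac{\metric{\alpha}{\beta}+2\e\beta+\alpha\times\beta}{|\alpha|^2+4},
   \qquad
   |u|^2=\frac{|\beta|^2}{|\alpha|^2+4}.
\]
This gives the equivalence and~\eqref{eq:u}. By~\eqref{eq:adapted} and~\eqref{eq:u}, $u$ is orthogonal to $\alpha$.
\end{proof}

\section{The transforms}
\label{sec:transforms}

Let $z$ be adapted to $f$ and let $\e=\pm1$. The \emph{$\e$-transform} of $f$ is the smooth map into $S^3$ given by
\begin{equation}
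\label{eq:def}
   f^\e=fu,\qquad\text{where}\quad \beta=u(\alpha+2\e).
\end{equation}
This is the transform of~\cite{dvv}. Indeed, write $|\alpha|=2\sinh\phi$ and $|\beta|=2\cosh\phi$. Where $\alpha\neq0$, the unit normal of $f$ is $N=f(\alpha\times\beta)/(|\alpha||\beta|)$, and \eqref{eq:u} becomes
\[
   f^\e=\e\sech\phi\,\frac{f_y}{|f_y|}+\tanh\phi\,N,
\]
which is the definition given there. Formula~\eqref{eq:def} remains valid where $\alpha=0$.

\begin{theorem}[Dioos, Van der Veken and Vrancken]
\label{thm:main}
Let $f\colon S\to S^3$ be a non-conformal harmonic map with adapted coordinate $z$. Then $f^+$ and $f^-$ are non-conformal harmonic maps, $z$ is adapted to both of them, and
\[
   (f^+)^-=(f^-)^+=f .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:quotient}, $u^2=-1$ and $u$ anticommutes with $\alpha$. Differentiating $u^2=-1$ shows that $u$ anticommutes with $u_y$ too. Insert $\alpha+2\e=-u\beta$ and $\beta=u(\alpha+2\e)$ into~\eqref{eq:harm}, and use~\eqref{eq:mc} together with $\alpha\times\beta=\alpha\beta$:
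\[
   0=-u_x\beta+u_y(\alpha+2\e)+u(\alpha_y-\beta_x)
    =(-u_x+uu_y+2u\alpha)\,\beta .
\]
As $|\beta|\geq2$, we conclude that
\begin{equation}
\label{eq:key}
   u_x=u(u_y+2\alpha).
\end{equation}
Now let $\alpha^\e$ and $\beta^\e$ be the functions belonging to $f^\e=fu$. Using~\eqref{eq:key} and $\beta u=u(\alpha+2\e)u=\alpha-2\e$, we find
\begin{equation}
\label{eq:new}
\begin{aligned}
   \alpha^\e&=u^{-1}(\alpha u+u_x)=\alpha+u_y,\\
   \beta^\e&=u^{-1}(\beta u+u_y)=-u(\alpha+u_y-2\e)=\beta-u_x .
\end{aligned}
\end{equation}
Hence $\alpha^\e_x+\beta^\e_y=\alpha_x+\beta_y=0$, and $f^\e$ is harmonic. Moreover \eqref{eq:new} contains the relation
\[
   \beta^\e=(-u)(\alpha^\e-2\e),
\]
in which $-u$ is a unit imaginary quaternion. By Lemma~\ref{lem:quotient} with $-\e$ in place of $\e$, the coordinate $z$ is adapted to $f^\e$, so $f^\e$ is non-conformal. By~\eqref{eq:def}, the same relation says that $(f^\e)^{-\e}=f^\e(-u)=-fu^2=f$.
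\end{proof}

Two adapted coordinates differ locally by $z\mapsto\pm z+\text{const}$. A translation leaves $f^+$ and $f^-$ unchanged, while $z\mapsto-z$ reverses the signs of $\alpha$ and $\beta$ and so interchanges them. The labels $\pm$ therefore refer, here as in~\cite{dvv}, to a choice of the square root $dz$ of $-Q$. Once this is fixed, iterating the theorem gives the sequence.

\begin{corollary}
\label{cor:sequence}
A non-conformal harmonic map $f$ determines a sequence $\{f^p\mid p\in\Z\}$ of non-conformal harmonic maps with $f^0=f$ and $(f^p)^\pm=f^{p\pm1}$ for all $p$. All its members have the same adapted coordinates.
\end{corollary}

\begin{remark}
\label{rem:uniton}
Identify $S^3$ with $SU(2)$ and $\HH\otimes\C$ with the complex $2\times2$ matrices. In an adapted coordinate $f^{-1}\partial f$ has eigenvalues $\pm1$. If $\pi$ is the orthogonal projection onto the eigenline for $\e$, then \eqref{eq:def} amounts to $u=i(\pi-\pi^\perp)$. So, up to the constant factor $i$, the map $f^\e$ arises from $f$ by adding this eigenline as a uniton. With $A_z=\frac12f^{-1}\partial f$, the equations~\eqref{eq:new} become Uhlenbeck's formula $A^\e_z=A_z+\partial\pi^\perp$; see~\cite{uhlenbeck} or \cite[Section~2]{fsw}.
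\end{remark}

\section{Sequences across zeros of the Hopf differential}
\label{sec:sequences}

One may also take ``non-conformal'' to mean only that $Q\not\equiv0$. We show that the theorem survives in this setting. Let $S$ be connected and assume that $Q=-\omega^2$ for a holomorphic $1$-form $\omega\not\equiv0$. If no such form exists, we first pull $f$ back to the possibly branched double cover on which $\sqrt{-Q}$ is single-valued. Off the zeros of $\omega$, the transforms are defined by using primitives of $\omega$ as adapted coordinates.

In an arbitrary complex coordinate put $\zeta=f^{-1}\partial f=\frac12(\alpha-i\beta)$. Then \eqref{eq:mc} and~\eqref{eq:harm} are the imaginary and real parts of the single equation
\begin{equation}
\label{eq:zeta}
   \db\zeta=\tfrac12[\zeta,\bar\zeta].
\end{equation}
We use the following theorem of Koszul and Malgrange~\cite{km}: if $A$ is a smooth function near $0\in\C$ with values in the complex $n\times n$ matrices, then $\db G=AG$ has a smooth invertible matrix solution $G$ near $0$. The argument is the familiar one for filling in the zeros of a holomorphic section.

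\begin{proposition}
\label{prop:zeros}
The transforms $f^\pm$ extend to smooth harmonic maps on all of $S$, with Hopf differential $Q$ and with $(f^+)^-=(f^-)^+=f$. In particular the whole sequence $\{f^p\mid p\in\Z\}$ is defined on $S$.
\end{proposition}

\begin{proof}
Write $\omega=w\,dz$ and $\chi=\zeta+\e w$. Where $w\neq0$ we have
\[
   u\chi=i\chi .
\]
Indeed, this follows from~\eqref{eq:def} and $u^2=-1$ in a coordinate with $w=1$, and the $1$-form $\chi\,dz$ does not depend on the coordinate.

Now centre $z$ at a zero of $\omega$. By~\eqref{eq:zeta}, $\chi$ solves the complex linear system $\db\chi=\frac12[\chi,\bar\zeta]$. With $G$ as above, $G^{-1}\chi$ is holomorphic, and it is not identically zero because $w$ is not. So $\chi=z^k(a-ib)$ for some $k\geq0$ and smooth $\HH$-valued functions $a,b$ that do not both vanish at $0$. For small $z\neq0$ the equation $u\chi=i\chi$ gives $ua=b$, hence $|a|=|b|$. By continuity $a(0)\neq0$, and $u=ba^{-1}$ extends smoothly to $0$. The identities of Theorem~\ref{thm:main} extend by continuity.
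\end{proof}

\section{$H$-surfaces and almost complex surfaces in $\nks$}
\label{sec:acsurfaces}

We finish with the two applications given in \cite[Section~5]{dvv}. Let $S$ be simply connected. By the Frobenius theorem, \eqref{eq:mc} is then sufficient for $\alpha$ and $\beta$ to come from a map into $S^3$, which is unique up to left translation.

Equation~\eqref{eq:harm} says that there is a map $X\colon S\to\R^3$ with $X_x=\beta$ and $X_y=-\alpha$, and \eqref{eq:mc} becomes
\[
   X_{xx}+X_{yy}=-2\,X_x\times X_y .
\]
So harmonic maps into $S^3$ correspond to solutions of this equation, the $H$-surfaces with $H=-1$, and $\metric{\partial X}{\partial X}=-\metric{\partial f}{\partial f}$. From \eqref{eq:new} and~\eqref{eq:u} we read off the transformed surface, which is \cite[Lemma~5.6]{dvv} up to the sign convention for $X$.

\begin{corollary}
In an adapted coordinate, the $H$-surface of $f^\e$ is, up to translation,
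\[
   X^\e=X-u=X-\frac{2\e X_x+X_x\times X_y}{|X_x|^2}.
\]
\end{corollary}

On $\nks$, with product metric $\metric{\,}{\,}$, the nearly K\"ahler structure $(J,g)$ and the almost product structure $P$ are given by
\begin{gather*}
   J(pa,qb)=\tfrac{1}{\sqrt3}\bigl(p(2b-a),\,q(b-2a)\bigr),\qquad P(pa,qb)=(pb,qa),\\
   g(Z,W)=\tfrac12\bigl(\metric{Z}{W}+\metric{JZ}{JW}\bigr),
\end{gather*}
where $(p,q)\in\nks$ and $a,b\in\im\HH$; see~\cite{bddv}. Note that $JP=-PJ$. A map $\psi=(p,q)\colon S\to\nks$ is almost complex if $J\partial\psi=i\partial\psi$, and its holomorphic differential is $g(P\partial\psi,\partial\psi)\,dz^2$. The next statement is \cite[Theorem~5.3]{dvv}, where it is deduced from~\cite{bddv}. We verify it directly, using two members of the usual family of flat connections of a harmonic map~\cite{uhlenbeck}.

\begin{proposition}
Let $t=\frac{\sqrt3}{2}e^{-i\pi/6}$. The equations
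\[
   p^{-1}\partial p=t\,f^{-1}\partial f,\qquad q^{-1}\partial q=\bar t\,f^{-1}\partial f
\]
define a bijection, up to left translations, between harmonic maps $f\colon S\to S^3$ and almost complex maps $\psi=(p,q)\colon S\to\nks$. The holomorphic differential of $\psi$ is $\frac32Q$.
\end{proposition}

\begin{proof}
The $i$-eigenspace of $J$ is given by $b=e^{i\pi/3}a$. So $\psi$ is almost complex if and only if $\partial\psi=(t\,p\zeta,\,\bar t\,q\zeta)$ for some $\im\HH\otimes\C$-valued $\zeta$. For given $\zeta$, the integrability conditions for $p$ and $q$ are
\[
   t\,\db\zeta-\bar t\,\partial\bar\zeta=\tfrac34[\zeta,\bar\zeta],\qquad
   \bar t\,\db\zeta-t\,\partial\bar\zeta=\tfrac34[\zeta,\bar\zeta].
\]
As $t+\bar t=\frac32$ and $t\neq\bar t$, their difference and sum are equivalent to $\db\zeta+\partial\bar\zeta=0$ and $\db\zeta-\partial\bar\zeta=[\zeta,\bar\zeta]$. Together these are~\eqref{eq:zeta}, the condition for $\zeta$ to equal $f^{-1}\partial f$ with $f$ harmonic. Finally $JP\partial\psi=-iP\partial\psi$, so
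\[
   g(P\partial\psi,\partial\psi)=\metric{P\partial\psi}{\partial\psi}=2|t|^2\metric{\zeta}{\zeta}=\tfrac32\metric{\partial f}{\partial f}. \qedhere
\]
\end{proof}

If $Q$ has no zeros, then $\partial\psi$ has none either and $\psi$ is an immersion. Corollary~\ref{cor:sequence} thus places every simply connected almost complex surface with nowhere vanishing holomorphic differential in a sequence of such surfaces.

\begin{thebibliography}{99}

\bibitem{av}
M.~Anti\'c and L.~Vrancken, \emph{Sequences of minimal surfaces in $S^{2n+1}$}, Israel J. Math. \textbf{179} (2010), 493--508.

\bibitem{bddv}
J.~Bolton, F.~Dillen, B.~Dioos and L.~Vrancken, \emph{Almost complex surfaces in the nearly K\"ahler $S^3\times S^3$}, Tohoku Math. J. (2) \textbf{67} (2015), 1--17.

\bibitem{bv}
J.~Bolton and L.~Vrancken, \emph{Transforms for minimal surfaces in the 5-sphere}, Differential Geom. Appl. \textbf{27} (2009), 34--46.

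\bibitem{bflpp}
F.~E. Burstall, D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in Math. 1772, Springer, 2002; arXiv:math/0002075.

\bibitem{ds}
B.~Dioos and M.~Sakaki, \emph{A representation formula for non-conformal harmonic surfaces in $R^3$}, arXiv:1712.06298.

\bibitem{dv}
B.~Dioos and J.~Van der Veken, \emph{The Bonnet problem for harmonic maps to the 3-sphere}, Adv. Geom. \textbf{19} (2019).

\bibitem{dvv}
B.~Dioos, J.~Van der Veken and L.~Vrancken, \emph{Sequences of harmonic maps in the 3-sphere}, Math. Nachr. \textbf{288} (2015); arXiv:1408.4414. Theorem numbers refer to the arXiv version.

\bibitem{fsw}
M.~J. Ferreira, B.~A. Sim\~oes and J.~C. Wood, \emph{All harmonic 2-spheres in the unitary group, completely explicitly}, Math. Z. \textbf{266} (2010), 953--978; arXiv:0811.1125.

\bibitem{km}
J.-L. Koszul and B.~Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. \textbf{9} (1958), 102--109.

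\bibitem{lawson}
H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{uhlenbeck}
K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\end{thebibliography}

\end{document}
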